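\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\univ}[1]{\mathsf{U}_{#1}}
\newcommand{\lt}{{\L}o\'s-Tarski}
\newcommand{\glt}{\ensuremath{\mathsf{GLT}(k)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Generalized \lt{} Preservation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \lt{} theorem identifies the first order sentences preserved under
substructures with the universal ones. Its generalization \glt, due to
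Sankaran, Adsul and Chakraborty, identifies the sentences preserved
under substructures modulo $k$-cruxes with the $\exists^k\forall^*$
sentences, and those preserved under $k$-ary covered extensions with
the $\forall^k\exists^*$ sentences. The existing proofs use saturated
structures or iterated elementary chains. We prove \glt, for formulae
and modulo any theory, using only Skolem functions and one application
of the compactness theorem. The argument also covers theories. In
particular, it shows that a theory preserved under substructures modulo
$k$-cruxes has $\exists^k\forall^*$ axioms, which Sankaran had obtained
under an additional hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

A preservation theorem matches a closure property of a class of models
with the shape of its axioms. The standard example is the \lt{}
theorem, by which a first order (FO) sentence passes to substructures
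exactly when it has a universal equivalent~\cite{CK}. Sankaran, Adsul,
Madan, Kamath and Chakraborty~\cite{wollic} considered a weaker
requirement: each model has a set of at most $k$ elements, now called a
\emph{$k$-crux}, such that the sentence passes to the substructures
containing that set. They conjectured that these are, up to
equivalence, the $\exists^k\forall^*$ sentences. Sankaran, Adsul and
Chakraborty proved the conjecture, along with a dual statement about
\emph{$k$-ary covers}~\cite{SAC13,SAC16}. The result is called the
\emph{generalized \lt{} theorem}, or \glt, and is the main theorem of
Sankaran's thesis~\cite[Theorem 4.1.1]{thesis}.

We know of two proofs. Both take a model of the $\forall^k\exists^*$
consequences of a theory, and find an elementary extension of it in
which every $k$-tuple lies in a substructure satisfying that theory.
The first~\cite{SAC13,SAC16,thesis} passes to a saturated extension.
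For each tuple, it realizes the universal type of the tuple in a model
of the theory, shrinks that model by the L\"owenheim-Skolem theorem,
and embeds it back using saturation. The second~\cite{thesis,revisit}
deals with one tuple at a time by existential amalgamation, along a
transfinite elementary chain. As this creates new tuples, the whole
construction is then repeated $\omega$ times. In both proofs, a further
use of compactness reduces the set of consequences to one sentence.

\subsection{Our results}

We give a proof of \glt{} that uses no types, diagrams, elementary
extensions, chains or saturation, and no L\"owenheim-Skolem theorem.
It has two steps.
\begin{enumerate}[nosep]
\item Given a theory $S$, we write down a set $H$ of quantifier-free
  formulae. The values of any assignment satisfying $H$ form a
  substructure that is a model of $S$ (Lemma~\ref{lem:H}).
\item We keep $k$ of the variables of $H$, say $\bar x$, and replace
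  each other variable $z$ by a term $F_z(\bar x)$, where $F_z$ is a new
  function symbol. The resulting universal theory provides a
  substructure around \emph{every} $k$-tuple at once. Compactness,
  applied to this theory, returns the required sentence
  (Theorem~\ref{thm:sep}).
\end{enumerate}
The conclusion is a separation theorem for two theories, of which both
halves of \glt{} are special cases. It also yields the known
characterization of $\forall^k\exists^*$ theories
(Theorem~\ref{thm:ext}), a characterization of $\exists^k\forall^*$
theories (Theorem~\ref{thm:sub}), and an unconditional form
of~\cite[Theorem 5.2.3]{thesis} (Corollary~\ref{cor:sub}).

The first step is classical. The set $H$ is the expansion into
quantifier-free instances that goes back to Skolem~\cite{skolem},
Herbrand~\cite{herbrand} and G\"odel~\cite{godel}. Finite
approximations of infinitely long conditions are also an old tool, in
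particular for preservation theorems~\cite{svenonius,keisler,harnik},
and an interpolant-based approach to \glt{} appears already
in~\cite{SAC13}. Our contribution is the use of the second step in
place of the model constructions described above, together with the
consequences for $\exists^k\forall^*$ theories.

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes the definitions.
Section~\ref{sec:sentences} contains the whole proof of \glt, and
Section~\ref{sec:theories} treats theories. Section~\ref{sec:future}
lists what remains open.

\section{Background and preliminaries}\label{sec:background}

Fix $k\in\mathbb N$, possibly zero, and a vocabulary $\tau$ of relation
and function symbols. Constants count as function symbols of arity
zero. The vocabulary is finite in~\cite{thesis}, but may be arbitrary
here. The universe $\univ{\mf A}$ of a structure $\mf A$ is non-empty.
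We write $T\models\phi$ if every model of the theory $T$ satisfies
$\phi$. Two formulae or theories are \emph{equivalent modulo} a theory
$V$ if they agree in all models of $V$.

A \emph{$\forall^k\exists^*$ formula} consists of $k$ universal
quantifiers, then any number of existential ones, then a
quantifier-free matrix. The \emph{$\exists^k\forall^*$ formulae} are
defined dually, and we identify them with the negations of
$\forall^k\exists^*$ formulae. Apart from prenex normal form, the only
result we quote is the following.

\begin{theorem}[Compactness, {\cite[Theorem 1.3.22]{CK}}]
A set of FO sentences that has no model has a finite subset that has no
model.
\end{theorem}

The next two definitions are from~\cite[Chapter 3]{thesis}.

\begin{defn}
A \emph{$k$-ary cover} of $\mf A$ is a collection of substructures of
$\mf A$ such that each set of at most $k$ elements of $\mf A$ lies
within one of them.
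\end{defn}

Equivalently, each $k$-tuple of $\mf A$ lies within a member of the
collection. A cover is never empty, even for $k=0$.

\begin{defn}
Let $V$ and $T$ be theories.
\begin{enumerate}[nosep]
\item $T$ is \emph{preserved under substructures modulo $k$-cruxes}, or
  $PSC(k)$, \emph{modulo $V$} if each model $\mf A$ of $V\cup T$ has a
  \emph{$k$-crux}. This is a set $C$ of at most $k$ elements such that
  every substructure of $\mf A$ that contains $C$ and satisfies $V$
  also satisfies $T$.
\item $T$ is \emph{preserved under $k$-ary covered extensions}, or
  $PCE(k)$, \emph{modulo $V$} if every model of $V$ that has a $k$-ary
  cover by models of $V\cup T$ satisfies $T$.
\end{enumerate}
A sentence $\phi$ has one of these properties if $\{\phi\}$ does. A
formula or theory with free variables $\bar w$ has it if it does so
after $\bar w$ is replaced by fresh constants.
\end{defn}

\section{Characterizations: the case of sentences}\label{sec:sentences}

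Our aim is the following theorem of Sankaran, Adsul and Chakraborty.

\begin{theorem}[\glt]\label{thm:glt}
Let $V$ be a theory and $\phi(\bar w)$ a formula.
\begin{enumerate}[nosep]
\item $\phi(\bar w)$ is $PSC(k)$ modulo $V$ iff it is equivalent modulo
  $V$ to an $\exists^k\forall^*$ formula with free variables among
  $\bar w$.
\item $\phi(\bar w)$ is $PCE(k)$ modulo $V$ iff it is equivalent modulo
  $V$ to a $\forall^k\exists^*$ formula with free variables among
  $\bar w$.
\end{enumerate}
\end{theorem}

\subsection{Proof of \glt{} using Skolem functions}

We begin by describing submodels without quantifiers.

\begin{lemma}\label{lem:H}
For every theory $S$ there are a set $Z\supseteq\{x_1,x_2,\dots\}$ of
variables and a set $H$ of quantifier-free $\tau$-formulae in these
variables, with the following properties.
\begin{enumerate}[(a),nosep]
\item In a model of $S$, any assignment to $x_1,x_2,\dots$ extends to
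  an assignment to $Z$ that satisfies $H$.
\item If an assignment $\alpha\colon Z\to\univ{\mf A}$ satisfies $H$ in
  any structure $\mf A$, then $\alpha(Z)$ is the universe of a
  substructure of $\mf A$ that is a model of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using prenex form and dummy quantifiers, write each $\sigma\in S$ as
\[
\forall u_1\exists v_1\cdots\forall u_n\exists v_n\;
\theta_\sigma(u_1,v_1,\dots,u_n,v_n),
\]
where $\theta_\sigma$ is quantifier-free and $n=n_\sigma\ge1$. For each
function symbol $f$, of arity $r\ge0$, add to $S$ the valid sentence
$\sigma_f$ of this form with $n=r+1$ and matrix
$f(u_1,\dots,u_r)=v_{r+1}$. This does not change the models of $S$.
A structure with universe $U$ satisfies $\sigma$ iff it has
\emph{Skolem functions} for $\sigma$, that is, maps
$g^\sigma_i\colon U^i\to U$ for $1\le i\le n$ such that
\begin{equation}\label{eq:skolem}
\theta_\sigma\bigl(b_1,\,g^\sigma_1(b_1),\,\dots,\,b_n,\,
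g^\sigma_n(b_1,\dots,b_n)\bigr)
\quad\text{holds for all } b_1,\dots,b_n\in U.
\end{equation}

Generate $Z$ freely from $x_1,x_2,\dots$ by the following rule: for
$\sigma\in S$, $1\le i\le n_\sigma$ and $s_1,\dots,s_i\in Z$, there is
a new variable $z^\sigma_{s_1\dots s_i}\in Z$. Let $H$ consist of the
formulae
\[
\theta_\sigma\bigl(s_1,\,z^\sigma_{s_1},\,\dots,\,s_n,\,
z^\sigma_{s_1\dots s_n}\bigr)
\qquad(\sigma\in S,\ \ n=n_\sigma,\ \ s_1,\dots,s_n\in Z).
\]

(a) Choose Skolem functions in the given model, and extend the given
assignment $\alpha$ by the recursion
$\alpha(z^\sigma_{s_1\dots s_i})=
g^\sigma_i(\alpha(s_1),\dots,\alpha(s_i))$.
By~\eqref{eq:skolem}, it satisfies $H$.

(b) Let $U=\alpha(Z)$. For each $b\in U$ fix one variable
$\hat b\in Z$ with $\alpha(\hat b)=b$, and define
\[
g^\sigma_i(b_1,\dots,b_i)=
\alpha\bigl(z^\sigma_{\hat b_1\dots\hat b_i}\bigr)\in U .
\]
The members of $H$ with $s_1=\hat b_1,\dots,s_n=\hat b_n$ say
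that~\eqref{eq:skolem} is true in $\mf A$. For $\sigma=\sigma_f$, this
shows that $U$ is closed under $f^{\mf A}$. So $U$ is the universe of a
substructure $\mf B$. Each $\theta_\sigma$ is quantifier-free,
so~\eqref{eq:skolem} is true in $\mf B$ as well. Hence
$\mf B\models S$.
\end{proof}

\begin{theorem}[Separation]\label{thm:sep}
Let $S$ and $T$ be theories. No model of $T$ has a $k$-ary cover by
models of $S$ iff there is a $\forall^k\exists^*$ sentence $\gamma$
with $S\models\gamma$ and $T\models\neg\gamma$.
\end{theorem}

\begin{proof}
\underline{If}: Suppose $\mf A$ has a $k$-ary cover by models of $S$.
Each $k$-tuple of $\mf A$ lies in a substructure that satisfies
$\gamma$, and the existential witnesses found there also work in
$\mf A$. So $\mf A\models\gamma$, and $\mf A$ is not a model of $T$.

\underline{Only if}: Take $Z$ and $H$ from Lemma~\ref{lem:H}, and let
$\bar x=(x_1,\dots,x_k)$. For each $z\in Z$ outside $\bar x$, introduce
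a $k$-ary function symbol $F_z$. For a formula
$h(\bar x,z_1,\dots,z_m)$ of $H$, let $h^F$ be the sentence
\[
\forall\bar x\;h\bigl(\bar x,F_{z_1}(\bar x),\dots,F_{z_m}(\bar x)\bigr).
\]
Suppose $T\cup\{h^F\mid h\in H\}$ had a model, with $\tau$-reduct
$\mf A$. For each $k$-tuple $\bar a$, the assignment
$\bar x\mapsto\bar a$, $z\mapsto F_z(\bar a)$ would satisfy $H$. By
Lemma~\ref{lem:H}(b), $\bar a$ would lie in a substructure of $\mf A$
satisfying $S$. So $\mf A$ would be a model of $T$ with a $k$-ary cover
by models of $S$, contrary to assumption.

By compactness, $T\cup\{h^F\mid h\in H_0\}$ has no model for some
finite $H_0\subseteq H$. Let $\bar z$ list the variables of $H_0$
outside $\bar x$, and put
\[
\gamma\;=\;\forall\bar x\,\exists\bar z\,\bigwedge H_0 .
\]
(If $H_0$ is empty, take $\gamma=\forall\bar x\,\exists z\,(z=z)$.)
Lemma~\ref{lem:H}(a) gives $S\models\gamma$. If a model of $T$
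satisfied $\gamma$, we could choose witnesses $\bar z$ for each
$k$-tuple $\bar a$ and use them as the values $F_z(\bar a)$. This would
give a model of $T\cup\{h^F\mid h\in H_0\}$. Hence
$T\models\neg\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glt}]
Replace $\bar w$ by fresh constants, to be turned back into variables
at the end. So we may assume that $\phi$ is a sentence.

(1) A model of $V\cup\{\phi\}$ lacks a $k$-crux exactly when each set
of at most $k$ of its elements lies in a substructure satisfying
$V\cup\{\neg\phi\}$. Thus $\phi$ is $PSC(k)$ modulo $V$ iff no model of
$V\cup\{\phi\}$ has a $k$-ary cover by models of $V\cup\{\neg\phi\}$.
By Theorem~\ref{thm:sep}, this holds iff some $\forall^k\exists^*$
sentence $\gamma$ satisfies $V\cup\{\neg\phi\}\models\gamma$ and
$V\cup\{\phi\}\models\neg\gamma$. These two conditions say that $\phi$
is equivalent to $\neg\gamma$ modulo $V$.

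(2) By definition, $\phi$ is $PCE(k)$ modulo $V$ iff no model of
$V\cup\{\neg\phi\}$ has a $k$-ary cover by models of $V\cup\{\phi\}$.
By Theorem~\ref{thm:sep}, this holds iff $\phi$ is equivalent modulo
$V$ to some $\forall^k\exists^*$ sentence $\gamma$.
\end{proof}

\subsection{Observations on the proof}

\begin{example}
Let $S=\{\forall u\exists v\,E(u,v)\}$. An assignment satisfying $H$ is
a choice of an infinite directed walk from each $x_i$. In the disjoint
union of all finite directed paths, every finite part of $H$ can be
satisfied, but no substructure is a model of $S$. So passing from the
finite parts of $H$ to all of $H$ may force a change of structure, and
this brings new $k$-tuples that need covering. The earlier proofs
handle the new tuples by saturation or by iteration. Here the
quantifier $\forall\bar x$ in $h^F$ already ranges over them.
\end{example}

\begin{remark}
The proof also gives the form of the matrix, about which the statement
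of \glt{} is silent, as noted in~\cite{SAC13}. For instance, let $\tau$
have only relation symbols, let $V$ be empty, and let
$\phi=\exists u_1\forall v_1\cdots\exists u_n\forall v_n\,\theta$ be
$PSC(k)$, with $\theta$ quantifier-free. Then $\phi$ is equivalent to a
sentence
$\exists x_1\cdots\exists x_k\forall\bar z\,
(\theta_1\vee\dots\vee\theta_m)$,
where each $\theta_j$ is obtained from $\theta$ by substituting
variables for variables.
\end{remark}

\section{Characterizations: the case of theories}\label{sec:theories}

We state the results for sets of sentences. Free variables are handled
by fresh constants, as before.

\subsection{The extensional property}

We first recover~\cite[Theorem 5.1.1(1)]{thesis}.

\begin{theorem}\label{thm:ext}
A theory $T$ is $PCE(k)$ modulo $V$ iff it is equivalent modulo $V$ to
a set of $\forall^k\exists^*$ sentences.
\end{theorem}

\begin{proof}
\underline{If}: As in the `If' part of Theorem~\ref{thm:sep}, a
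$\forall^k\exists^*$ sentence true in all members of a $k$-ary cover of
$\mf A$ is true in $\mf A$. Apply this to each sentence of the given
set.

\underline{Only if}: Let $\sigma\in T$. No model of
$V\cup\{\neg\sigma\}$ has a $k$-ary cover by models of $V\cup T$. So
Theorem~\ref{thm:sep} gives a $\forall^k\exists^*$ sentence
$\gamma_\sigma$ with $V\cup T\models\gamma_\sigma$ and
$V\cup\{\gamma_\sigma\}\models\sigma$. Then $T$ is equivalent modulo
$V$ to $\{\gamma_\sigma\mid\sigma\in T\}$.
\end{proof}

\subsection{The substructural property}

A set of $\exists^k\forall^*$ sentences need not be $PSC(k)$, even for
$k=1$~\cite[Theorem 5.2.1(2)]{thesis}. Sankaran asked for a related
property that does characterize such sets~\cite[Chapter 6]{thesis}.
Here is one.

\begin{theorem}\label{thm:sub}
A theory $T$ is equivalent modulo $V$ to a set of $\exists^k\forall^*$
sentences iff the following holds: whenever a model of $V\cup T$ has a
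$k$-ary cover by pairwise elementarily equivalent models of $V$, the
members of the cover satisfy $T$.
\end{theorem}

\begin{proof}
\underline{If}: Let $\Delta$ be the set of $\exists^k\forall^*$
consequences of $V\cup T$. Let $\mf B$ be a model of $V$ that is not a
model of $T$, and let $S$ be the set of all sentences true in $\mf B$.
By assumption, no model of $V\cup T$ has a $k$-ary cover by models of
$S$. Theorem~\ref{thm:sep} gives a $\forall^k\exists^*$ sentence
$\gamma$ with $\mf B\models\gamma$ and $\neg\gamma\in\Delta$. So
$\mf B$ is not a model of $\Delta$. Hence $T$ and $\Delta$ are
equivalent modulo $V$.

\underline{Only if}: Let $T$ be equivalent modulo $V$ to a set $\Delta$
of $\exists^k\forall^*$ sentences, and take a model of $V\cup T$ with a
cover as described. Each $\delta\in\Delta$ holds in a member of the
cover that contains its $k$ witnesses. By elementary equivalence,
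$\delta$ holds in every member. So every member satisfies
$V\cup\Delta$, and therefore $T$.
\end{proof}

The next statement is proved in~\cite[Theorem 5.2.3]{thesis} through an
infinitary logic, under the hypothesis that every model has a $k$-crux
which remains one in some $\omega$-saturated elementary extension. It
is still conditional in the later account~\cite{summary}. No such
hypothesis is needed.

\begin{corollary}\label{cor:sub}
If a theory $T$ is $PSC(k)$ modulo $V$, then it is equivalent modulo
$V$ to a set of $\exists^k\forall^*$ sentences.
\end{corollary}

\begin{proof}
Take a model of $V\cup T$ with a cover as in Theorem~\ref{thm:sub}.
Some member contains a $k$-crux, and so satisfies $T$. By elementary
equivalence, all members do. Now apply Theorem~\ref{thm:sub}.
\end{proof}

\section{Directions for future work}\label{sec:future}

\begin{enumerate}[nosep]
\item Corollary~\ref{cor:sub} bypasses Sankaran's hypothesis without
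  deciding it. We also do not determine which sets of
  $\exists^k\forall^*$ sentences are $PSC(k)$.
\item The thesis~\cite{thesis} also studies variants in which the bound
  on cruxes and covers is an infinite cardinal. We have not treated
  these. For uncountable cardinals, the symbols $F_z$ would need
  infinitely many arguments, so a proof along our lines would require a
  further idea.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CK}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}. North-Holland, 3rd edition, 1990.

\bibitem{godel}
K.~G\"odel.
Die Vollst\"andigkeit der Axiome des logischen Funktionenkalk\"uls.
\emph{Monatsh. Math. Phys.}, 37:349--360, 1930.

\bibitem{harnik}
V.~Harnik.
Approximation theorems and model theoretic forcing.
\emph{J. Symb. Logic}, 41:59--72, 1976.

\bibitem{herbrand}
J.~Herbrand.
\emph{Recherches sur la th\'eorie de la d\'emonstration}.
PhD thesis, Universit\'e de Paris, 1930.

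\bibitem{keisler}
H.~J. Keisler.
Finite approximations of infinitely long formulas.
In \emph{The Theory of Models}, pages 158--169. North-Holland, 1965.

\bibitem{thesis}
A.~Sankaran.
\emph{A Generalization of the \lt{} Preservation Theorem}.
PhD thesis, IIT Bombay, 2016. arXiv:1609.06297.

\bibitem{summary}
A.~Sankaran.
A generalization of the \lt{} preservation theorem -- dissertation
summary. arXiv:1811.01014, 2018.

\bibitem{revisit}
A.~Sankaran.
Revisiting the generalized \lt{} theorem. arXiv:1811.06459, 2018.

\bibitem{SAC13}
A.~Sankaran, B.~Adsul, and S.~Chakraborty.
Generalizations of the \lt{} preservation theorem.
arXiv:1302.4350, 2013.

\bibitem{SAC16}
A.~Sankaran, B.~Adsul, and S.~Chakraborty.
A generalization of the \lt{} preservation theorem.
\emph{Ann. Pure Appl. Logic}, 167(3):189--210, 2016.

\bibitem{wollic}
A.~Sankaran, B.~Adsul, V.~Madan, P.~Kamath, and S.~Chakraborty.
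Preservation under substructures modulo bounded cores.
In \emph{Proceedings of WoLLIC 2012}, pages 291--305, 2012.
arXiv:1205.1358.

\bibitem{skolem}
T.~Skolem.
Einige Bemerkungen zur axiomatischen Begr\"undung der Mengenlehre.
In \emph{Proceedings of the 5th Scandinavian Mathematical Congress
(Helsinki, 1922)}, pages 217--232, 1923.

\bibitem{svenonius}
L.~Svenonius.
On the denumerable models of theories with extra predicates.
In \emph{The Theory of Models}, pages 376--389. North-Holland, 1965.

\end{thebibliography}

\end{document}
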